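\documentclass[twocolumn,floatfix,amsmath,amssymb,aps,prl]{revtex4-2}

\usepackage{bm}

\newcommand{\vb}[1]{\bm{#1}}
\newcommand{\one}{\sigma_0}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\intk}{\int_{\vb{k}}\!}
\newcommand{\thd}{\theta_{\rm d}}
\newcommand{\thi}{\theta_{\rm i}}
\newcommand{\sD}{\sigma_{\rm D}}
\newcommand{\dav}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Arbitrary Direct and Inverse Spin Conversion\\ in Dissipative Gradient Quantum Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which direct and inverse transverse spin-conversion coefficients periodic dissipation can produce in an ideal Fermi gas with parabolic dispersion.
Without Moyal corrections to the collision term, the two coefficients are equal and smaller than $1/\pi$ in Drude units, and this constant is sharp.
With the full Moyal product, every pair of real values is attained, including one-way conversion with arbitrarily large gain.
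The construction crosses a loss helix with a loss ratchet that operates through the dissipative curvature term.
The resulting bulk spin current survives whole-cloud time-of-flight imaging and needs neither a lattice dispersion nor a spatial window.
\end{abstract}

\maketitle

\paragraph{Introduction---}
A spin converter has a direct response, in which a force drives a transverse spin current, and an inverse response, in which a spin-dependent force drives a transverse particle current.
Near thermal equilibrium, Onsager reciprocity ties the two together~\cite{Sinova2015}.
Films with composition gradients nevertheless show very unequal direct and inverse signals~\cite{Okano2019,Horaguchi2025}.
This raises the question of how much freedom spatial structure gives to the two responses.

Ultracold gases suit this question because their dissipation can be designed.
Experiments have realized absorbing gratings~\cite{Oberthaler1996,Keller1997} and spin-dependent loss~\cite{Corman2019,Ren2022,Tao2025}.
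Engineered reservoirs are known to produce nonreciprocal amplification~\cite{Metelmann2015} and persistent currents~\cite{Keck2018}, and a response theory of quadratic open systems is available~\cite{Talkington2024}.
Recent proposals obtain spin currents from nonreciprocal jump operators on a Rashba lattice in a Zeeman field~\cite{Halati2026}, and transverse drift from Raman coupling combined with loss gradients~\cite{Alminas2026}.

The closest work is that of Matsuo, Sekino, and Tajima~\cite{MST}.
They showed that the curvature $\partial_x\partial_z\Gamma_a$ of a spin-dependent damping rate converts a force along $x$ into a spin texture that is odd in $k_z$.
At the order they kept, this texture cancels in a whole-cloud image and carries no spin current in a parabolic band.
They therefore proposed a spatially windowed measurement and concluded that a device analog needs a lattice dispersion or another nonlinear momentum weight.
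They described the direct-inverse asymmetry of films through boundary weights.

In this Letter, we treat their kinetic equation to all orders in the damping and its gradients, and find the complete set of attainable pairs of bulk conversion coefficients.
The set is an open line segment if the Moyal corrections are dropped, and the entire plane if they are kept.
Dissipation alone thus gives a parabolic gas a transverse spin current of any size, with an inverse response that can be chosen independently.

\paragraph{Two-Component Gas With Periodic Dissipation---}
We use the model of Ref.~\cite{MST} in three dimensions, with $\hbar=1$, $\varepsilon_{\vb k}=k^2/2m$, $\vb v=\vb k/m$, no coherent self-energy, and an unpolarized environment.
The $2\times2$ Wigner distribution obeys
\begin{equation}
(\partial_t+\vb v\cdot\nabla_{\vb r}+\vb F\cdot\nabla_{\vb k})f
=-\tfrac12(\Gamma\star\delta f+\delta f\star\Gamma),
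\label{eq:kinetic}
\end{equation}
where $\star$ is the Moyal product and $\delta f=f-f_{\rm eq}\one$.
The Fermi function $f_{\rm eq}(\varepsilon_{\vb k})$ may have any temperature, including zero.
We write $w=-\partial_\varepsilon f_{\rm eq}$, $\intk=\int d^3k/(2\pi)^3$, and $n=2\intk f_{\rm eq}$.

By a \emph{texture} we mean a smooth periodic Hermitian matrix $\Gamma(\vb r)=\Gamma_0\one+\vb\Gamma\cdot\vb\sigma$ whose eigenvalues are at least a fixed rate $\gamma>0$.
The rate $\gamma$ acts as the inverse transport time of the untextured gas, whose conductivity is $\sD=n/m\gamma$.

Fix a spin axis $a$, and add a spin-dependent force $\vb F^a\sigma_a$ to $\vb F$.
To first order in the forces, the steady state satisfies
\begin{align}
&\vb v\cdot\nabla_{\vb r}\delta f+\tfrac12(\Gamma\star\delta f+\delta f\star\Gamma)=S,
\nonumber\\
&S=(\vb F\one+\vb F^a\sigma_a)\cdot\vb v\,w .
\label{eq:linear}
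\end{align}
The bulk currents are $\vb j=\intk\vb v\,\Tr\,\overline{\delta f}$ and $\vb j^a=\intk\vb v\,\Tr\,\sigma_a\overline{\delta f}$, where the bar is the average over a unit cell.
We define the direct and inverse coefficients by
\begin{equation}
j^a_z=\thd\,\sD F_x,\qquad j_x=\thi\,\sD F^a_z ,
\label{eq:theta}
\end{equation}
with one force applied at a time.

Let $\mathcal A$ be the set of pairs $(\thd,\thi)$ produced by all textures.
Let $\mathcal A_{\rm cl}$ be the corresponding set when $\star$ in Eq.~\eqref{eq:linear} is replaced by the ordinary matrix product.
Our result is that, for every $m$, $\gamma$, and $f_{\rm eq}$,
\begin{align}
\mathcal A_{\rm cl}&=\{(\theta,\theta):|\theta|<1/\pi\},
\label{eq:resultcl}\\
\mathcal A&=\mathbb R^2 .
\label{eq:resultq}
\end{align}

\paragraph{Exact Response as a Sum Over Plane Waves---}
Equation~\eqref{eq:linear} is the Wigner transform of $i[H_0,\delta\rho]+\frac12\{\Gamma,\delta\rho\}=S$, where $H_0=\hat k^2/2m$ and $\hat{\vb k}=-i\nabla$.
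Its solution is
\begin{equation}
\delta\rho=\int_0^\infty\! dt\,K(t)SK^\dagger(t),\quad K(t)=e^{-(iH_0+\Gamma/2)t}.
\label{eq:solution}
\end{equation}
The source is diagonal in the plane waves $|\vb k,s\rangle$, where $s=\pm$ is the eigenvalue of $\sigma_a$.
For $O=\hat v_i$ or $\sigma_a\hat v_i$, the bulk current is therefore
\begin{equation}
\sum_s\intk(\vb F+s\vb F^a)\cdot\vb v\,w\int_0^\infty\! dt\,\langle\psi(t)|O|\psi(t)\rangle ,
\label{eq:response}
\end{equation}
where $\psi(t)=K(t)|\vb k,s\rangle$ and inner products are cell averages.
The time integral converges by Eq.~\eqref{eq:momentumbound} of the End Matter.

The same response occurs in a completely positive model.
Take the fermionic Lindblad equation with gain matrix $\gamma f_{\rm eq}(\hat{\vb k}-\delta\vb k)$ and loss matrix $\Gamma-\gamma f_{\rm eq}(\hat{\vb k}-\delta\vb k)$.
Both are nonnegative.
They describe uniform exchange with a drifting reservoir plus pure loss at the rate $\Gamma(\vb r)-\gamma$.
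The part of the steady state linear in $\delta\vb k$ is Eq.~\eqref{eq:solution} with $\vb F=\gamma\,\delta\vb k$.
Opposite drifts for the two spins give $\vb F^a$.

\paragraph{Whole-Cloud Current From Weak Textures---}
We first locate the cancellation found in Ref.~\cite{MST}.
Consider a collinear texture and a force along $x$, so that spin $s$ has the rate
\begin{equation}
\gamma_0+\sum_{\vb q\neq0}(\Gamma_{0,\vb q}+s\Gamma_{a,\vb q})e^{i\vb q\cdot\vb r}
\end{equation}
and the source $S=F_xv_xw$.
The symmetrized Moyal product with $e^{i\vb q\cdot\vb r}$ replaces $S$ by $S_{\vb q}=[S(\vb k+\vb q/2)+S(\vb k-\vb q/2)]/2$.
The $q^2$ term of $S_{\vb q}$ gives the curvature source of Ref.~\cite{MST}.
At first order in the modulation,
\begin{equation}
\delta f_s^{(1)}=-\sum_{\vb q\neq0}
\frac{(\Gamma_{0,\vb q}+s\Gamma_{a,\vb q})\,e^{i\vb q\cdot\vb r}S_{\vb q}}{\gamma_0(\gamma_0+i\vb q\cdot\vb v)},
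\end{equation}
whose cell average is zero.
A second iteration has a nonzero average.
The weight $v_z$ is unchanged by averaging over the shifts $\pm\vb q/2$, and we obtain
\begin{equation}
j_z^a=\frac4{\gamma_0}\sum_{\vb q\neq0}\mathrm{Re}(\Gamma_{0,\vb q}\Gamma_{a,\vb q}^*)
\intk\frac{v_zS_{\vb q}}{\gamma_0^2+(\vb q\cdot\vb v)^2}
\label{eq:weak}
\end{equation}
at second order.
For long periods this becomes
\begin{equation}
j_z^a\simeq\frac{8F_x}{\gamma_0^5}\,
\overline{\Gamma_0\,\partial_x\partial_z\Gamma_a}\intk v_x^2v_z^2w .
\label{eq:weaklong}
\end{equation}
The scalar part of the texture thus takes the place of the detection window, and the bulk current follows the sign of the mixed curvature.
Equation~\eqref{eq:weaklong} comes from streaming and is already present without Moyal corrections.
We next find the limits of all such classical effects.

\paragraph{Conversion Without Moyal Corrections---}
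With the ordinary product, Eq.~\eqref{eq:linear} is solved by $\delta f=\int_0^\infty dt\,U_tSU_t^\dagger$.
Here $U_t(\vb r,\vb v)$ is the path-ordered exponential of $-\frac12\int\Gamma\,dt'$ along the straight path from $\vb r-\vb vt$ to $\vb r$.
Define the mean lifetime matrix
\begin{equation}
T(\vb v)=\int_0^\infty\! dt\,\overline{U_tU_t^\dagger},\qquad 0<T\le1/\gamma .
\end{equation}
Since $\Gamma$ is Hermitian, $U_t^\dagger$ is the propagator along the reversed path, so $\int_0^\infty dt\,\overline{U_t^\dagger U_t}=T(-\vb v)$.
It follows that
\begin{align}
\sD\thd&=\intk v_xv_zw\,\Tr\,\sigma_aT(\vb v),
\nonumber\\
\sD\thi&=\intk v_xv_zw\,\Tr\,\sigma_aT(-\vb v).
\label{eq:classical}
\end{align}
The substitution $\vb k\to-\vb k$ gives $\thd=\thi$ for every texture, collinear or not.
Moreover $|\Tr\,\sigma_aT|=|T_{++}-T_{--}|<1/\gamma$, and
\begin{equation}
\intk|v_xv_z|w=\frac2\pi\intk v_x^2w=\frac n{\pi m}.
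\label{eq:angular}
\end{equation}
Hence $|\thd|<1/\pi$.
The End Matter constructs collinear textures that attain every value in this interval, which completes the proof of Eq.~\eqref{eq:resultcl}.

\paragraph{A Loss Helix Crossed With a Loss Ratchet---}
We now restore the full Moyal product.
Choose orthogonal unit vectors $\vb e$ and $\vb h$, with coordinates $\xi=\vb e\cdot\vb r$ and $\eta=\vb h\cdot\vb r$.
In the eigenbasis of $\sigma_a$, take
\begin{align}
\Gamma(\vb r)&=[\gamma_1+R(\xi)]\one+G\begin{pmatrix}1&e^{-iq\eta}\\ e^{iq\eta}&1\end{pmatrix},
\nonumber\\
R(\xi)&=R_1(2+\cos Q\xi+\sin2Q\xi),
\label{eq:texture}
\end{align}
with $\gamma_1\ge\gamma$ and $G,R_1,Q>0$.
Both modulated terms are nonnegative, so this is a texture.
We call $R$ the ratchet and the matrix term the helix.
They act on different variables, so $K(t)$ factorizes exactly.

The ratchet enters through two functions.
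Let $\phi(t)$ be the evolution of $e^{ik\xi}$ under $\hat k_e^2/2m-iR/2$, and put
\begin{equation}
N(t,k)=\|\phi(t)\|^2,\qquad V(t,k)=\langle\phi(t)|\hat v_e|\phi(t)\rangle .
\end{equation}
Its sensitivity to the direction of motion is measured by
\begin{equation}
X=\intk v_ew\,\tau(k_e),\quad \tau(k)=\int_0^\infty\! dt\,e^{-\gamma_1t}N(t,k).
\label{eq:X}
\end{equation}
Classically $\tau$ is even, because a path and its reverse are absorbed equally, and so $X=0$.
The curvature term breaks this symmetry.
The End Matter shows that, as $\gamma_1\to\infty$,
\begin{equation}
X=\frac{5n}{2m^3\gamma_1^7}\,\overline{R'(R'')^2}+O(\gamma_1^{-8}),
\label{eq:Xasym}
\end{equation}
where $\overline{R'(R'')^2}=-\frac32R_1^3Q^5$.
Since $X$ is analytic in $\gamma_1>0$, it is nonzero except at isolated values.
We fix $\gamma_1\ge\gamma$ with $X\neq0$.

The helix couples only the pairs $|\kappa-q/2,+\rangle$ and $|\kappa+q/2,-\rangle$, labeled by their momentum along $\vb h$.
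These are the closed momentum families of velocity-selective coherent population trapping~\cite{Aspect1989}, and a related coupling appears in dissipative spin-orbit models~\cite{Zhou2020}.
Up to a phase, the propagator on one pair is
\begin{equation}
e^{-Gt/2}\left[\cosh\frac{\Omega t}2-\frac{\sinh(\Omega t/2)}{\Omega}
\begin{pmatrix}-i\Delta&G\\ G&i\Delta\end{pmatrix}\right],
\end{equation}
where $\Delta=\kappa q/m$ and $\Omega^2=G^2-\Delta^2$.
An atom launched in $|k_h,s\rangle$ is found in $|k_h+sq,-s\rangle$ with probability $p_s=p(t,k_h+sq/2)$, where
\begin{equation}
p(t,\kappa)=e^{-Gt}\,\frac{G^2}{\Omega^2}\sinh^2\frac{\Omega t}2 .
\label{eq:p}
\end{equation}
It is found in its initial state with probability $e^{-Gt}+p_s$.
In particular $0\le p\le1/2$.

Omitting the common factor $e^{-\gamma_1t}$, the expectation values in Eq.~\eqref{eq:response} are
\begin{align}
\langle\sigma_a\hat v_h\rangle&=N\,(sk_he^{-Gt}-qp_s)/m,
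\nonumber\\
\langle\sigma_a\hat v_e\rangle&=sVe^{-Gt},
\nonumber\\
\langle\hat v_h\rangle&=N\,[k_he^{-Gt}+(2k_h+sq)p_s]/m,
\nonumber\\
\langle\hat v_e\rangle&=V\,(e^{-Gt}+2p_s),
\label{eq:expect}
\end{align}
with $N$ and $V$ evaluated at $k_e$.
Along $\vb l=\vb e\times\vb h$, the expressions for $\vb e$ hold with $V$ replaced by $Nv_l$.
The reflection $k_h\to-k_h$ exchanges $p_+$ and $p_-$.
After the sum over $s$, parity in $k_h$ and $k_l$ leaves only three cross responses,
\begin{align}
\vb j^a&=\alpha\,\vb h\,(\vb e\cdot\vb F),
\nonumber\\
\vb j&=\beta\,\vb h\,(\vb e\cdot\vb F^a)+\beta'\,\vb e\,(\vb h\cdot\vb F^a).
\label{eq:tensors}
\end{align}
With $\dav{\cdots}=\int_0^\infty dt\,e^{-\gamma_1t}\intk w\,(\cdots)$, the coefficients are
\begin{align}
\alpha&=-\frac qm\dav{v_eN(p_++p_-)},
\nonumber\\
\beta&=-\alpha+2\dav{v_ev_hN(p_+-p_-)},
\nonumber\\
\beta'&=2\dav{v_hV(p_+-p_-)}.
\label{eq:coefficients}
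\end{align}
These formulas are exact for all parameters.
Because $f_{\rm eq}$ is isotropic, the coefficients do not depend on the orientation of the frame $(\vb e,\vb h)$.

\paragraph{Arbitrary Direct and Inverse Coefficients---}
At fixed $q$, $\kappa$, and $t>0$, Eq.~\eqref{eq:p} gives $p\to1/4$ as $G\to\infty$.
Dominated convergence applies, since $N\le1$, $p\le1/2$, and $|V|$ grows at most polynomially by Eq.~\eqref{eq:momentumbound}.
Therefore
\begin{equation}
\alpha\to-\frac{qX}{2m},\qquad \beta\to\frac{qX}{2m},\qquad \beta'\to0 .
\label{eq:zeno}
\end{equation}
The factor $X$ is independent of $q$, which we are free to choose.

Two orientations show the consequence.
For $\vb e=\hat{\vb x}$ and $\vb h=\hat{\vb z}$,
\begin{equation}
\thd\to-\frac{\gamma qX}{2n},\qquad \thi\to0 .
\label{eq:oneway}
\end{equation}
The ratchet turns the drive into a change of density, and the helix gives the surviving atoms a spin current proportional to $q$.
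By Eq.~\eqref{eq:expect}, $F_x$ drives no particle current along $z$, and the current along $x$ is bounded uniformly in $q$ and $G$.
The transverse current is thus a pure spin current, and the ratio $j_z^a/j_x$ is also unbounded.
For $\vb e=\hat{\vb z}$ and $\vb h=\hat{\vb x}$, one has $\thd=0$ exactly, while $\thi$ is arbitrarily large.

Every other pair is attained exactly, at finite parameters, by tilting the frame.
Equation~\eqref{eq:tensors} gives
\begin{equation}
\sD\thd=\alpha u,\qquad \sD\thi=\beta u'+\beta'u,
\label{eq:linearsystem}
\end{equation}
where $u=h_ze_x$ and $u'=h_xe_z$.
Given a target $(\thd,\thi)\neq(0,0)$, set $L=4\sD(|\thd|+|\thi|)$ and choose $q$ with $|qX|>2mL$.
By Eq.~\eqref{eq:zeno}, some finite $G$ gives $|\alpha|,|\beta|\ge L$ and $|\beta'|\le|\beta|$.
The solution of Eq.~\eqref{eq:linearsystem} then has $|u|,|u'|\le1/4$ and $(u,u')\neq(0,0)$.
For $0<b\le1/2$, define
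\begin{align}
\vb e&=\big(b,\ \sqrt{1-2b^2},\ b\big),
\nonumber\\
\vb h&=\Big(\frac{u'}b,\ -\frac{u+u'}{\sqrt{1-2b^2}},\ \frac ub\Big).
\end{align}
These vectors are orthogonal, have the required products $h_ze_x$ and $h_xe_z$, and satisfy $|\vb e|=1$.
The norm of $\vb h$ diverges as $b\to0$, while $|\vb h|^2\le8(u^2+u'^2)\le1$ at $b=1/2$.
Some intermediate $b$ therefore makes $\vb h$ a unit vector.
The uniform texture gives the remaining pair $(0,0)$.
This proves Eq.~\eqref{eq:resultq}.

\paragraph{Whole-Cloud Readout---}
The helix is the loss channel $\sqrt G(\hat\psi_++e^{-iq\eta}\hat\psi_-)$.
It arises when two beams couple the two spin states to one rapidly decaying level.
The ratchet is the sum of two spin-independent absorbing standing waves.

For $\vb e=\hat{\vb x}$, $\vb h=\hat{\vb z}$, and $G\to\infty$, the unflipped atoms of the two spins contribute equally and cancel in the spin signal.
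The flipped atoms are displaced by $\pm q$.
The time-of-flight distribution per unit volume, averaged over the whole gas and integrated over $k_x$ and $k_y$, is then
\begin{align}
\delta n_+(k_z)-\delta n_-(k_z)&=\frac{F_x}4[\varphi(k_z+q)-\varphi(k_z-q)],
\nonumber\\
\varphi(k_z)&=\int\frac{dk_xdk_y}{(2\pi)^2}\,v_xw\,\tau(k_x).
\label{eq:tof}
\end{align}
The signal consists of two side peaks of opposite sign.
It changes sign under each of the reversals $F_x\to-F_x$, $q\to-q$, and $R(x)\to R(-x)$.
In the Lindblad realization there is also a drive-independent background, which is removed by subtracting images taken with opposite drives, as in Ref.~\cite{MST}.

There is no conflict with Onsager reciprocity, because the environment is not in detailed balance with the gas.
It supplies the recoil energy, and hence the gain, at the cost of atom loss.
The End Matter shows that this supply is controlled by curvature: for every texture, an unbounded $\thd$ requires an unbounded $\partial_z^2\Gamma$.

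\paragraph{Conclusion---}
We have determined the attainable direct and inverse conversion coefficients of dissipative gradient quantum matter.
Classical absorption gives equal coefficients below the sharp bound $1/\pi$.
The full kinetic equation gives any two real values, using a texture with only a few Fourier harmonics.
The local curvature source of Ref.~\cite{MST} thereby becomes the control element of a bulk, one-way spin converter in the parabolic continuum.

These statements concern the linear response of a noninteracting periodic gas with a local Markov environment.
Our construction for Eq.~\eqref{eq:resultq} is noncollinear and three dimensional, although the one-way orientations lie in the $xz$ plane.
Large coefficients require large $q$ and $G$, and we have not optimized the ratchet for a particular atomic species.
Whether a related bulk mechanism contributes to the asymmetry observed in solid films~\cite{Okano2019,Horaguchi2025} remains open.

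\begin{thebibliography}{99}
\bibitem{Sinova2015} J. Sinova, S. O. Valenzuela, J. Wunderlich, C. H. Back, and T. Jungwirth, Rev. Mod. Phys. \textbf{87}, 1213 (2015).
\bibitem{Okano2019} G. Okano, M. Matsuo, Y. Ohnuma, S. Maekawa, and Y. Nozaki, Phys. Rev. Lett. \textbf{122}, 217701 (2019).
\bibitem{Horaguchi2025} T. Horaguchi \emph{et al.}, Sci. Adv. \textbf{11}, eadr9481 (2025).
\bibitem{Oberthaler1996} M. K. Oberthaler, R. Abfalterer, S. Bernet, J. Schmiedmayer, and A. Zeilinger, Phys. Rev. Lett. \textbf{77}, 4980 (1996).
\bibitem{Keller1997} C. Keller \emph{et al.}, Phys. Rev. Lett. \textbf{79}, 3327 (1997).
\bibitem{Corman2019} L. Corman \emph{et al.}, Phys. Rev. A \textbf{100}, 053605 (2019).
\bibitem{Ren2022} Z. Ren \emph{et al.}, Nat. Phys. \textbf{18}, 385 (2022).
\bibitem{Tao2025} J. Tao, E. Mercado-Gutierrez, M. Zhao, and I. Spielman, arXiv:2504.08614.
\bibitem{Metelmann2015} A. Metelmann and A. A. Clerk, Phys. Rev. X \textbf{5}, 021025 (2015).
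\bibitem{Keck2018} M. Keck, D. Rossini, and R. Fazio, Phys. Rev. A \textbf{98}, 053812 (2018).
\bibitem{Talkington2024} S. Talkington and M. Claassen, arXiv:2402.06593.
\bibitem{Halati2026} C.-M. Halati and J.-S. Bernier, arXiv:2607.15767.
\bibitem{Alminas2026} S. Alminas, D. Burba, and G. Juzeli\={u}nas, arXiv:2610.06793.
\bibitem{MST} M. Matsuo, Y. Sekino, and H. Tajima, \emph{Programmable Spin Conversion in Gradient Quantum Matter}, arXiv:2607.19105.
\bibitem{Aspect1989} A. Aspect, E. Arimondo, R. Kaiser, N. Vansteenkiste, and C. Cohen-Tannoudji, J. Opt. Soc. Am. B \textbf{6}, 2112 (1989).
\bibitem{Zhou2020} L. Zhou, W. Yi, and X. Cui, Phys. Rev. A \textbf{102}, 043310 (2020).
\bibitem{Salger2009} T. Salger \emph{et al.}, Science \textbf{326}, 1241 (2009).
\bibitem{Falconer1986} K. J. Falconer, Proc. London Math. Soc. (3) \textbf{53}, 48 (1986).
\end{thebibliography}

\section*{End Matter}

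\paragraph{Direction-Dependent Lifetime in the Ratchet---}
Two-harmonic profiles are familiar from Hamiltonian ratchets~\cite{Salger2009}, and direction-dependent diffraction is known for complex gratings~\cite{Keller1997}.
Here we derive the lifetime asymmetry of a static, purely absorbing profile, Eq.~\eqref{eq:Xasym}.

Under the ratchet evolution, the time derivative of the expectation value of an operator $O$ is the expectation value of $i[H_0,O]-\frac12\{R,O\}$.
On Weyl symbols this map is
\begin{equation}
\mathcal M=\mathcal S-R+\mathcal Q+\cdots,\quad
\mathcal S=\frac km\partial_\xi,\quad
\mathcal Q=\frac18R''\partial_k^2 .
\end{equation}
The operator $\mathcal Q$ is the curvature term of Ref.~\cite{MST}.
The omitted terms are proportional to $R^{(2j)}\partial_k^{2j}$ with $j\ge2$.
We have $\partial_t^\nu N(0,k)=\overline{\mathcal M^\nu1}$.
This is a finite sum, because each $\mathcal M^\nu1$ is a polynomial in $k$.

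Expand $\mathcal M^\nu1$ into ordered products.
A product is odd in $k$ exactly when it contains an odd number of factors $\mathcal S$.
It then contains an odd total number of $\xi$ derivatives.
Three observations restrict the odd part.

(i) The products without $k$ derivatives generate the classical survival probability $\overline{\exp[-\int_0^tR(\xi+vt')dt']}$.
The shift $\xi\to\xi-vt$ shows that it is even in $v$, so these products contribute nothing in total.

(ii) An odd product with at most two factors containing $R$ averages to zero, since $\overline{R^{(i)}R^{(j)}}=0$ for odd $i+j$.

(iii) A nonzero product with a $k$ derivative needs at least two factors $\mathcal S$, and therefore three if it is odd.

The odd part thus vanishes for $\nu\le5$.
At $\nu=6$ it comes from products with three factors $\mathcal S$, two factors $-R$, and one factor $\mathcal Q$.
The rightmost factor must be $-R$, because $\mathcal S1=\mathcal Q1=0$.
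The leftmost cannot be $\mathcal S$, because a derivative averages to zero.
The remaining products are
\begin{equation}
\overline{\mathcal Q\,\mathcal S^{3-j}R\,\mathcal S^jR}
=\frac{3k}{4m^3}(-1)^{3-j}\,\overline{R\,R^{(j)}R^{(5-j)}}
\label{eq:family1}
\end{equation}
for $j=0,1,2,3$, and
\begin{equation}
\overline{R\,\mathcal S^{3-j}\mathcal Q\,\mathcal S^jR}
=\frac{j(j-1)k}{8m^3}(-1)^{3-j}\,\overline{R^{(3-j)}R''R^{(j)}}
\label{eq:family2}
\end{equation}
for $j=2,3$.
With $J=\overline{R'(R'')^2}$, integration by parts gives
\begin{equation}
\overline{RR''R'''}=-\frac J2,\quad
\overline{RR'R^{(4)}}=\frac{5J}2,\quad
\overline{R^2R^{(5)}}=-5J .
\end{equation}
Equation~\eqref{eq:family1} sums to $45kJ/8m^3$ and Eq.~\eqref{eq:family2} sums to $-5kJ/8m^3$.
Their total is $5kJ/m^3$, and hence
\begin{equation}
N(t,k)-N(t,-k)=\frac{Jk}{72m^3}\,t^6+O\big((1+k^2)^7t^7\big).
\label{eq:Nodd}
\end{equation}
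The remainder estimate holds for all $t\ge0$.
Indeed, the evolution is a contraction that commutes with its generator, so $\|\partial_t^j\phi(t)\|\le\|\partial_t^j\phi(0)\|\le C_j(1+k^2)^j$, which bounds $\partial_t^7N$.

The Laplace transform of the leading term is $10Jk/m^3\gamma_1^7$.
Only the odd part $[\tau(k)-\tau(-k)]/2$ contributes to Eq.~\eqref{eq:X}, and $\intk v_ek_ew=n/2$.
This yields Eq.~\eqref{eq:Xasym}.
For the profile in Eq.~\eqref{eq:texture}, $J=(\frac12-2)R_1^3Q^5$.

\paragraph{Sharpness of the Classical Bound---}
By Eq.~\eqref{eq:classical}, it suffices to make spin $+$ long-lived for $v_xv_z>0$ and short-lived for $v_xv_z<0$, and to use the mirror image for spin $-$.
We adapt the iterated Venetian blind construction used for sets with prescribed projections~\cite{Falconer1986}.
The rates will be independent of $y$, and angles are measured from the $x$ axis in the $xz$ plane, modulo $\pi$.

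Fix $0<\epsilon<1/2$, and choose an integer $M$ such that $\delta=(\pi/2-\epsilon)/M\le\epsilon^3$.
Let $E_0$ be a segment of length $\epsilon$ along $x$.
Given a finite union $E_j$ of segments at angle $j\delta$, cut them into short pieces.
Replace each piece by the segment at angle $(j+1)\delta$ with the same left endpoint and the same extent in $x$.
The result is $E_{j+1}$.

Each replacement raises the right endpoint vertically.
A line of negative slope that meets the old piece therefore meets the new one.
So every such line that meets $E_0$ also meets $E_M$.

The total length of $E_j$ is $\epsilon/\cos(j\delta)<2$.
Along any direction within $\delta$ of $j\delta$, its shadow has length below $2\delta$.
A sufficiently thin open neighborhood $W_j$ of $E_j$ has shadow below $3\delta$ in these directions.
We take $W_0$ to have diameter below $2\epsilon$.
Cutting finely enough at the later steps keeps $E_M$ inside every $W_j$.
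For some $0<d<\epsilon$, the closed $2d$-neighborhood of $E_M$ also lies inside every $W_j$.
Its shadow is then below $3\delta$ for all angles in $(0,\pi/2-\epsilon)$.

Repeat $E_M$ with period $\epsilon$ along $x$ and $z$.
Let $0\le\chi\le1$ be smooth and periodic, equal to one within distance $d$ of the copies and zero beyond distance $2d$.
Define the collinear texture
\begin{equation}
\Gamma_\pm(x,z)=\gamma+\frac{\chi(x,\pm z)}{\epsilon d}.
\end{equation}

Consider a path of in-plane length $\ell$ at a fixed angle in $(0,\pi/2)$, with a uniformly random starting point.
For small $\epsilon$, it meets the support of $\chi$ with probability at most $3\delta(\ell+2\epsilon)/\epsilon^2$, which tends to zero.
Hence $T_{++}\to1/\gamma$ for $v_xv_z>0$.

The copies of $E_0$ form parallel lines spaced by $\epsilon$.
A path of fixed negative slope therefore meets a copy of $E_M$ within a distance $O(\epsilon)$ of its start.
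There it acquires an optical depth of at least $1/(\epsilon|\vb v|)$.
Hence $T_{++}\to0$ for $v_xv_z<0$.

Together with the mirror image, this gives $T_{++}-T_{--}\to\mathrm{sgn}(v_xv_z)/\gamma$ almost everywhere.
Dominated convergence and Eq.~\eqref{eq:angular} give $\thd\to1/\pi$.
Reducing the amplitude of $\chi$ continuously to zero produces all intermediate values.
Exchanging the spins produces the negative ones.

\paragraph{Curvature Needed for Large Conversion---}
For any texture, let $\mathcal C=\sup_{\vb r}\|\partial_z^2\Gamma\|$.
The identity $\frac12\{\hat k_z^2,\Gamma\}=\hat k_z\Gamma\hat k_z-\frac12\partial_z^2\Gamma$ gives
\begin{equation}
\frac d{dt}\|\hat k_z\psi\|^2\le-\gamma\|\hat k_z\psi\|^2+\frac{\mathcal C}2\|\psi\|^2 .
\end{equation}
Since $\|\psi\|^2\le e^{-\gamma t}$, it follows that
\begin{equation}
\|\hat k_z\psi(t)\|^2\le e^{-\gamma t}\left(k_z^2+\mathcal Ct/2\right).
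\label{eq:momentumbound}
\end{equation}
The same argument applies along any direction, and to the ratchet alone with $\gamma=0$.
We insert $|\langle\psi|\sigma_a\hat k_z|\psi\rangle|\le\|\psi\|\,\|\hat k_z\psi\|$ into Eq.~\eqref{eq:response} and use $\int_0^\infty e^{-\gamma t}\sqrt t\,dt\le\gamma^{-3/2}$.
With Eq.~\eqref{eq:angular}, this gives
\begin{equation}
|\thd|\le\frac2\pi+\sqrt{\frac{\mathcal C}{2\gamma}}\;\frac2n\intk|v_x|w .
\label{eq:curvaturebound}
\end{equation}
At zero temperature the last term is $(3/2k_F)\sqrt{\mathcal C/2\gamma}$, where $k_F$ is the Fermi momentum.

For the texture in Eq.~\eqref{eq:texture}, the required loss rate follows from Eq.~\eqref{eq:p}.
Fix $\lambda>0$, set $G=q^4/8m^2\lambda$, and let $q\to\infty$.
Then $G-\Omega\to\lambda$ and $p_\pm\to e^{-\lambda t}/4$.
Hence $\alpha/q\to-X/2m$, with $X$ now evaluated at $\gamma_1+\lambda$.
Whenever this value is nonzero, $|\thd|$ grows as $G^{1/4}$ in the orientation of Eq.~\eqref{eq:oneway}.
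We do not claim that this growth rate, or the bound in Eq.~\eqref{eq:curvaturebound}, is optimal.

\end{document}
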